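\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\area}{\mathrm{area}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\title{The Chamber Areas of a Great Circle Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An arrangement of $n$ great circles, no three through a point, cuts the sphere into $n^2-n+2$ chambers. L. Fejes T\'oth conjectured in 1987 that the ratio of the largest chamber area to the smallest must tend to infinity with $n$. The best lower bound so far was a constant. We prove the conjecture, and extend it to arrangements with a bounded number of circles through each point. The proof compares the area of a cone with the number of circles crossing it, for cones of many shapes near the sharpest vertex of the arrangement.
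\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of $n$ great circles on the unit sphere, or equivalently a central arrangement of $n$ planes in $\R^3$. The circles cut the sphere into a set $\C(\A)$ of open \emph{chambers}, and $\A$ is \emph{simple} if no point lies on three circles. We study the ratio
\[
q(\A):=\frac{\max_{C\in\C(\A)}\area(C)}{\min_{C\in\C(\A)}\area(C)}.
\]
L. Fejes T\'oth \cite{FT} conjectured that $q(\A)\to\infty$ as $n\to\infty$ for simple arrangements, and proved that $q(\A)>7.43$ for large $n$. Ismailescu \cite{Is} studied the analogous question for lines in the plane. Recently Bhowmick \cite{Bh} raised the bound on the sphere to $13$, leaving the conjecture open.

Our main result, Theorem \ref{thm:main}, proves the conjecture. It uses elementary lower and upper bounds on chamber counts. These can be read off from Dorpalen-Barry's extension \cite{DB} of the Varchenko-Gel'fand ring \cite{VG} from arrangements to \emph{cones}, which refines a chamber count of Zaslavsky \cite{Za}. If $q(\A)$ is bounded, the area of every cone is comparable to a fixed multiple of its number of chambers. The lower bound then shows that few circles cross a thin wedge. The upper bound shows that many circles cross a box around that wedge. These two elementary counts are our only use of the hypothesis on areas, and the work lies in playing them against each other at many scales.

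Several ideas are borrowed. We count pairs of lines as in C\'ordoba's Kakeya estimate \cite{Co}, and we use a density increment in the manner of Roth \cite{Ro}. Anisotropic rescalings like ours appear in the work of Cohen, Pohoata, and Zakharov \cite{CPZ}. The logarithmic divergence in Proposition \ref{prop:coherence} is a discrete relative of the criteria for constancy in \cite{Br}.

\subsection{Structure of this Paper}

Section \ref{sec:results} states Theorem \ref{thm:main} and the planar result behind it, Theorem \ref{thm:planar}. Section \ref{sec:example} explains the strategy on an example. Section \ref{sec:background} recalls cones and derives the two counts. Section \ref{sec:bundles} applies them to lines of nearly equal slope, and Section \ref{sec:proofs} completes the proofs of both theorems.

\subsection{Statement of Main Results}\label{sec:results}

\begin{thm}\label{thm:main}
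For every $R\geq2$ there is an $n_0$ with the following property. If $\A$ is an arrangement of $n\geq n_0$ great circles, and no point lies on more than $R$ of them, then $q(\A)>R$.
\end{thm}

\begin{coro}[Fejes T\'oth's conjecture]
The infimum of $q(\A)$ over simple arrangements of $n$ great circles tends to infinity with $n$.
\end{coro}

We obtain Theorem \ref{thm:main} by magnifying a neighborhood of the vertex with the smallest angle. The fact that no angle is smaller becomes condition (H4) below.

\begin{thm}\label{thm:planar}
For every $R\geq2$ there is a $T$ such that no finite arrangement of lines in $\R^2$ has all of the following properties, where $\Omega=(-T,T)^2$.
\begin{itemize}
\item[(H1)] Every chamber contained in $\Omega$ has area at least $1$.
\item[(H2)] Every chamber meets $\Omega$ in a set of area at most $R$.
\item[(H3)] No point lies on more than $R$ lines.
\item[(H4)] If two lines meet $\Omega$ and have slopes in $[-T,T]$, their slopes differ by at least $1$.
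\item[(H5)] Two of the lines pass through the origin and have slopes in $[0,3]$.
\end{itemize}
\end{thm}

\subsection{An extended example}\label{sec:example}

Consider the tangents $\ell_k:y=kx-k^2$ to a parabola, for $k=0,1,\dots,n$. The lines $\ell_i$ and $\ell_j$ meet at $(i+j,ij)$. The bounded chambers are triangles of area $1$ and quadrilaterals of area at least $2$. After a translation, the arrangement has every property in Theorem \ref{thm:planar} except (H2).

Let $n=4$, and let $\K$ be the wedge between $\ell_0$ and $\ell_1$ to the right of their crossing. Three lines cut through $\K$, and no two of them cross inside it. The associated graded Varchenko-Gel'fand ring of $\K$ therefore has Hilbert series $1+3t$. Of the four chambers of $\K$, three are bounded, with areas $1$, $2$, and $3$. Each line across the wedge uses up at least one unit of its area.

Now take $n$ large and follow the points $\ell_k\cap\ell_{k+1}$. They drift steadily to the right, moving a distance $2\sigma$ while the slope increases by $\sigma$. In Section \ref{sec:bundles} we show that, when (H2) also holds, suitably chosen points of this kind move only about $\sqrt{\sigma}$. In Section \ref{sec:proofs} we show that they must nevertheless drift steadily, because a reversal would send too many lines across a thin wedge. This is the contradiction.

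\section{Background}\label{sec:background}

\subsection{Cones and the Varchenko-Gel'fand Ring}

Choose some hyperplanes of a central arrangement and an open side of each. The intersection $\K$ of these sides is a \emph{cone}, and $\C(\K)$ denotes the set of chambers inside it. The ring $VG(\K)$ of functions $\C(\K)\to\Z$ is generated by the indicator functions of halfspaces, and is filtered by degree in these generators.

Order the hyperplanes. A \emph{broken circuit} is a minimal dependent set of hyperplanes with its least element removed. A \emph{$\K$-NBC set} is a set of hyperplanes that contains no broken circuit and whose intersection meets $\K$. By \cite[Theorem 1]{DB}, the $i$th graded piece of $VG(\K)$ is free, with a basis indexed by the $\K$-NBC sets of size $i$. We need the following consequence, which is also contained in \cite{Za}.

\begin{lemma}\label{lem:cone}
Let $\K\subseteq\R^2$ be a nonempty intersection of finitely many open halfplanes. Then $m$ distinct lines meeting $\K$ cut it into at least $1+m$ and at most $1+m+\binom m2$ pieces.
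\end{lemma}

\begin{proof}
Add the sides of $\K$ and the line at infinity, and homogenize, so that $\K$ becomes a cone in $\R^3$. The $\K$-NBC sets are the empty set, the $m$ singletons, and some pairs of the $m$ planes. There are no larger ones, since three independent planes meet only at the origin. Their total number is the rank of $VG(\K)$, which is $\#\C(\K)$.
\end{proof}

\subsection{Wedges}

Until the end of the proof of Theorem \ref{thm:planar}, fix an arrangement satisfying (H1)--(H5). A \emph{line} will mean a line of this arrangement that meets $\Omega$. We write $k_a$ for the slope of a line $a$, which is $\infty$ if $a$ is vertical, and $a(x)$ for its height at $x$. The \emph{gap} of two lines is $\gamma(a,b):=|k_a-k_b|$, and $x_{ab}$ is the abscissa of $a\cap b$.

\begin{lemma}\label{lem:wedge}
Let $a,b$ be nonvertical lines with gap $g>0$. Let $X>0$, and suppose that the region between $a$ and $b$ over $|x-x_{ab}|\leq2X$ lies in $\Omega$.
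\begin{itemize}
\item[(a)] At most $gX^2+R$ lines have slope outside the closed interval between $k_a$ and $k_b$ and meet both $a$ and $b$ within horizontal distance $X$ of $a\cap b$.
\item[(b)] At most $4gX^2+R$ lines $\ell$ with $\gamma(a,\ell)\geq2g$ meet $a$ within horizontal distance $X$ of $a\cap b$.
\end{itemize}
\end{lemma}

\begin{proof}
At most $R$ of the lines in (a) contain $a\cap b$. By the condition on slopes, each of the others meets $a$ and $b$ on the same side of $x_{ab}$. Suppose that $m$ of them do so on the right. By Lemma \ref{lem:cone}, they cut the right-hand wedge between $a$ and $b$ into at least $m+1$ pieces. The part of the wedge with $x>x_{ab}+X$ lies in a single piece. So at least $m$ pieces lie in a triangle of area $gX^2/2$. Each contains a chamber, and (H1) gives $m\leq gX^2/2$. The left side is the same.

A line in (b) has gap at least $g$ with $b$. Where it meets $a$, the heights of $a$ and $b$ differ by at most $gX$. It therefore meets $b$ within horizontal distance $2X$ of $a\cap b$, and the same count applies with $2X$ in place of $X$.
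\end{proof}

\subsection{Rescaled Squares}

Let $I$ be an interval of slopes with left endpoint $k$ and length $\sigma\geq1$. The \emph{$I$-coordinates} of a point $(x,y)$ are
\[
\left(\frac{x}{\sigma^{1/2}},\ \frac{y-kx}{\sigma^{3/2}}\right).
\]
In these coordinates a line $\ell$ has \emph{$I$-slope} $(k_\ell-k)/\sigma$, which lies in $[0,1]$ when $k_\ell\in I$. Areas are divided by $\sigma^2$. The \emph{$I$-distance} is given by the maximum norm in these coordinates, and an \emph{$I$-square of radius $r$} is a ball for this norm. Gaps are always measured in the original coordinates.

A line is \emph{$I$-flat} if its $I$-slope lies in $(-3,3)$. When the corresponding slopes lie in $[-T,T]$, condition (H4) allows at most $7\sigma$ such lines.

\begin{lemma}\label{lem:square}
Put $K_0=16R^2$. Let $a,b$ be distinct lines with slopes in $I$, where $1\leq\gamma(a,b)\leq j\leq\sigma/K_0$. Suppose that the $I$-square of radius $1/j$ about $a\cap b$ lies in $\Omega$. Then at least $\sigma/(8Rj)$ $I$-flat lines meet it.
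\end{lemma}

\begin{proof}
Put $K=\sigma/j$. Let $Q$ be the open $I$-square of radius $r=1/(4j\sqrt R)$ about $a\cap b$, and suppose that $m$ lines meet $Q$. Its area in the original coordinates is $4r^2\sigma^2=K^2/(4R)$. Lemma \ref{lem:cone} and (H2) give $(m+1)^2\geq K^2/(4R^2)$, so $m\geq K/(2R)-1$.

A line that meets $Q$ and is not $I$-flat has $I$-slope differing by at least $2$ from those of $a$ and $b$. It thus meets both within horizontal $I$-distance $2r$ of $a\cap b$. By Lemma \ref{lem:wedge}(a), there are at most $4jr^2\sigma+R=K/(4R)+R$ such lines. This leaves at least $K/(4R)-R-1\geq K/(8R)$ lines that are $I$-flat.
\end{proof}

\section{Anchors and bundles}\label{sec:bundles}

From now on $T=\rho^4$, where $\rho$ is sufficiently large in terms of $R$. All constants, including those implicit in $\lesssim$, $\gtrsim$, and $O(\cdot)$, depend only on $R$. Put $\Lambda=\log\rho$, and let $Z$ be the power of two with
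\[
\tfrac12\Lambda^{1/300}<Z\leq\Lambda^{1/300}.
\]

Apply Lemma \ref{lem:square} to the two lines in (H5), with $I=[0,\rho]$ and $j=3$. It gives a set $S_0$ of at least $\rho/(24R)$ lines, with slopes in $(-3\rho,3\rho)$ and intercepts $O(\rho^{3/2})$. Put $J=300R$. Let $S$ consist of those $a\in S_0$ that have a \emph{partner} $a^*\in S_0\setminus\{a\}$ with $\gamma(a,a^*)\leq J$. At most $6\rho/J+1$ lines have no partner, so
\begin{equation}\label{eq:dense}
\#S\geq\frac{\rho}{50R}.
\end{equation}
Fix a partner for each $a\in S$. The point $p_a:=a\cap a^*$ is the \emph{anchor} of $a$, and its abscissa is $x_a$. Let $S_I$ denote the set of lines of $S$ with slopes in $I$.

By (H4), all crossings of lines of $S_0$ have coordinates $O(\rho^{5/2})$. Every interval $I$ used for rescaling below meets $[-3\rho,3\rho]$ and has length between $1$ and $6\rho$. Every region to which we apply Lemma \ref{lem:wedge} or \ref{lem:square} lies within $I$-distance $\rho$ of such a crossing, for such an $I$. These regions therefore lie in $\Omega$, and (H4) applies to all $I$-flat lines. We will not mention this again.

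For $a\in S$, only $O(1)$ lines have gap less than $2J$ with $a$. So Lemma \ref{lem:wedge}(b) gives
\begin{equation}\label{eq:hole}
\#\{\text{lines meeting $a$ within horizontal distance $X$ of $p_a$}\}\lesssim X^2+1.
\end{equation}

\begin{defn}
An \emph{$I$-bundle} is a subset of $S_I$ whose anchors have pairwise $I$-distances at most $1$.
\end{defn}

If $I$ has length $\sigma$ and $a,b$ lie in one $I$-bundle, then in the original coordinates
\begin{equation}\label{eq:bundle}
|a(x_a)-b(x_a)|\leq2\sigma^{3/2}.
\end{equation}
We first show that boundedly many bundles cover $S_I$. The goal of the section is Proposition \ref{prop:coherence}, which says that large bundles lie close together if the slopes fill out $I$.

\begin{prop}\label{prop:bundles}
There is a constant $C_1\geq2$ such that every $S_I$ can be partitioned into at most $C_1$ $I$-bundles.
\end{prop}

\begin{proof}
Let $I$ have length $\sigma$. Since $\#S_I\leq\sigma+1$, we may assume that $\sigma$ exceeds any given constant. Only $O(1)$ lines of $S_I$ have a partner with slope outside $I$, and we make these into singleton bundles. For each other line, Lemma \ref{lem:square} gives at least $c\sigma$ $I$-flat lines meeting the $I$-square of radius $1$ about its anchor, where $c=1/(8RJ)$.

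Work in $I$-coordinates. Suppose that two anchors differ by a vector $(\Delta x,\Delta y)$ of norm at least $L\geq20$. An $I$-flat line of $I$-slope $k$ that meets both squares satisfies $|k\Delta x-\Delta y|\leq8$. This forces $|\Delta x|\geq L/5$ and confines $k$ to an interval of length $80/L$. At most $80\sigma/L+1$ such lines exist.

If $m$ of these anchors have pairwise distances at least $L$, inclusion-exclusion now gives
\[
mc\sigma-\binom m2\left(\frac{80\sigma}{L}+1\right)\leq7\sigma.
\]
For $m=\lceil 8/c\rceil$, this fails once $L$ and $\sigma$ exceed suitable constants. So fewer than $m$ squares of radius $L$ cover the anchors, and we subdivide them into pieces of diameter at most $1$.
\end{proof}

Lines that are far from their anchors have fanned out, so few of them can pass through one small set.

\begin{lemma}\label{lem:fan}
Let $I$ have length $\sigma$, let $u\geq8$, and let $F\subseteq S_I$. Suppose that, in $I$-coordinates, there is an $x_0$ with
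\[
|x_a-x_0|\geq u\quad\text{and}\quad|a(x_0)-b(x_0)|\leq\frac{u}{2\sigma}\qquad\text{for all }a,b\in F.
\]
Then for each $m\geq0$, the set $F$ can be partitioned into at most $C_1^m$ parts, within each of which all gaps are at most
\[
s_m:=\sigma\,(16/u^2)^{(3/2)^m-1}.
\]
In particular, $\#F\leq\Lambda^{O(1)}$.
\end{lemma}

\begin{proof}
Use the original coordinates and put $D=u\sqrt\sigma$. The hypotheses become $|x_a-x_0|\geq D$ and $|a(x_0)-b(x_0)|\leq D/2$. We induct on $m$, starting from $s_0=\sigma$.

If $s_m<1$, the parts are already singletons. Otherwise a part has its slopes in an interval $I'$ of length $s_m$, and we split it into at most $C_1$ $I'$-bundles. For distinct $a,b$ in one of these, \eqref{eq:bundle} gives
\[
\gamma(a,b)\,D\leq2s_m^{3/2}+D/2.
\]
Since $\gamma(a,b)\geq1$, it follows that $\gamma(a,b)\leq4s_m^{3/2}/D=s_{m+1}$.

For the last assertion, choose $m$ with $s_m<1$ and $(3/2)^m\lesssim\Lambda$.
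\end{proof}

The next proposition says that lines with a very small gap seldom cross far from their anchors. It will let us stop the preceding induction after boundedly many steps.

\begin{prop}\label{prop:far}
There is a constant $C_2\geq1$ such that, for every $I$ of length $\sigma$,
\[
\sum\frac1{\gamma(a,b)}\leq\frac{\sigma}{\Lambda}.
\]
Here the sum is over pairs of distinct $a,b\in S_I$ with $\gamma(a,b)\leq\sigma/\Lambda^{C_2}$ whose crossing has horizontal $I$-distance at least $1$ from both $p_a$ and $p_b$.
\end{prop}

\begin{proof}
Put $K=\Lambda^{C_2/4}$. Divide the pairs into $O(\Lambda)$ classes according to $j/2<\gamma(a,b)\leq j$, where $j=2^{-i}\sigma/K^4\geq1$ and $i\geq0$. Fix $j$ and put $\sigma'=Kj$. There are $O(\sigma/\sigma')$ intervals $I'$ of length $\sigma'$ such that each pair in the class has both slopes in one of them.

Fix $I'$, work in $I'$-coordinates, and tile the plane by squares of side $1/j$. Call a tile \emph{occupied} if it contains the crossing of a pair in the class with both slopes in $I'$. By Lemma \ref{lem:square}, at least $K/(8R)$ $I'$-flat lines meet the threefold enlargement of an occupied tile. On the other hand, two $I'$-flat lines with gap $g$ are within height $O(1/j)$ of each other only over an interval of length $O(\sigma'/(gj))$. So they meet $O(\sigma'/g)$ enlarged tiles in common. By (H4), the sum of $1/g$ over all pairs of $I'$-flat lines is $O(\sigma'\Lambda)$. Hence the number of occupied tiles is
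\[
O(\sigma'^2\Lambda/K^2)=O(j^2\Lambda).
\]

Let $F$ consist of the lines in those pairs under consideration that cross in a given tile, and let $x_0$ be the abscissa of its left side. The heights of these lines at $x_0$ differ by at most $2/j=2K/\sigma'$. Their anchors have horizontal distance at least $\sqrt{\sigma/\sigma'}-1\geq K^{3/2}-1\geq4K$ from $x_0$. Lemma \ref{lem:fan}, with $u=4K$, gives $\#F\leq\Lambda^{O(1)}$.

Thus $I'$ accounts for at most $j^2\Lambda^{O(1)}$ pairs, each contributing at most $2/j$. Summing over $I'$ and $j$ gives at most $\sigma\Lambda^{O(1)}/K$. The implied exponent does not depend on $C_2$, so a large enough $C_2$ proves the claim.
\end{proof}

Put $d=1/(600R)$ and $\delta=d/(2C_1)$. A half-open interval $I$ of length $\sigma\geq\rho^{1/2}$ is \emph{filled} if each of its $Z$ equal half-open subintervals contains at least $d\sigma/Z$ slopes of lines of $S$.

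\begin{prop}\label{prop:coherence}
Let $I$ be a filled interval of length $\sigma$, and let $F,F'$ be $I$-bundles with at least $\delta\sigma$ lines each. Then the anchors of $F$ are within $I$-distance $O(Z^8)$ of those of $F'$.
\end{prop}

\begin{proof}
Work in $I$-coordinates. Join two lines of $S_I$ if their anchors are within distance $Z^8$. By Proposition \ref{prop:bundles}, this graph is covered by $C_1$ cliques, so the anchors of any component have diameter at most $2C_1Z^8$. Suppose that $F$ and $F'$ lie in different components. Color the component of $F$ red and the rest of $S_I$ blue.

We first locate a place where the colors meet at every scale. Call a dyadic subinterval of $I$ \emph{red-rich} if it contains at least $\delta$ times its length in red slopes, and define \emph{blue-rich} likewise. The interval $I$ has both properties. As $I$ is filled and $2\delta\leq d$, each dyadic subinterval of length at least $\sigma/Z$ has at least one of them.

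Suppose that a red-rich and a blue-rich interval have the same length, greater than $\sigma/Z$, and are equal or adjacent. Their halves form a consecutive list which includes a red-rich and a blue-rich member. So the list again contains a red-rich and a blue-rich member that are equal or adjacent. Continue until the length is $\sigma/Z$, and let $U$ be the set of red lines in the final red-rich interval. Then $\#U\geq\delta\sigma/Z$. For each $a\in U$ and each $j=\sigma/2^i\in[\sigma/Z,\sigma]$, at least $\delta j$ blue lines have gap at most $2j$ with $a$.

Consider the pairs $(a,b)$ with $a\in U$, with $b$ blue, and with
\[
\sigma/Z^2\leq\gamma(a,b)\leq\sigma/K_0.
\]
Give such a pair the \emph{weight} $1/\gamma(a,b)$. Fix $a\in U$. For each $j=\sigma/2^i$ between $\sigma/Z$ and $\sigma/(2K_0)$, at least $\delta j-2\sigma/Z^2-1\geq\delta j/2$ pairs $(a,b)$ have gap at most $2j$. Also, for any $g$, the sum of $1/(4j)$ over those $j$ with $2j\geq g$ is at most $1/g$. Therefore
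\begin{equation}\label{eq:weight}
\text{total weight}\gtrsim\#U\cdot\log Z.
\end{equation}
Any $O(\sigma^2/Z^3)$ pairs have total weight $O(\sigma/Z)=O(\#U)$, and can be discarded without affecting \eqref{eq:weight}. We do this twice.

\medskip\noindent{\sf Reduction 1.}
We may assume that $|x_{ab}-x_a|>Z^5$ and $|x_{ab}-x_b|>Z^5$ for every pair.

Suppose that $|x_{ab}-x_b|\leq Z^5$. Fix $b$ and the bundle from Proposition \ref{prop:bundles} that contains $a$, in $O(\sigma)$ ways. Fix an anchor $p$ of that bundle. The vector $(\Delta x,\Delta y)=p-p_b$ has norm greater than $Z^8$. The line $a$ passes within distance $1$ of $p$ and within distance $Z^5$ of $p_b$. So its $I$-slope $k\in[0,1]$ satisfies $|k\Delta x-\Delta y|\leq3Z^5$. This forces $|\Delta x|\geq Z^8/2$ and confines $k$ to an interval of length $12/Z^3$. Only $O(\sigma/Z^3)$ choices of $a$ remain. The other inequality is symmetric.

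\medskip\noindent{\sf Reduction 2.}
Put $r=8Z^4/\sigma$. Call a remaining pair \emph{crowded} if, for $\ell=a$ or $\ell=b$, some $e\in S_I\setminus\{\ell\}$ satisfies
\[
\gamma(\ell,e)\leq\sigma/\Lambda^{C_2},\qquad|x_{ab}-x_e|\geq Z^5/2,\qquad|e(x_{ab})-\ell(x_{ab})|\leq2r.
\]
We may assume that no pair is crowded.

Indeed, write $g=\gamma(\ell,e)\geq1$. Then $|x_{\ell e}-x_{ab}|\leq16Z^4/g$, so $\{\ell,e\}$ occurs in the sum of Proposition \ref{prop:far}. The other line of the pair $(a,b)$ has gap at least $\sigma/Z^2\geq2g$ with $\ell$. Given $\ell$ and $e$, Lemma \ref{lem:wedge}(b) with $X=16Z^4\sqrt\sigma/g$ leaves $O(Z^8\sigma/g)$ choices for that line. By Proposition \ref{prop:far}, there are $O(Z^8\sigma^2/\Lambda)=O(\sigma^2/Z^3)$ crowded pairs.

\medskip
Call the surviving pairs \emph{good}. We claim that
\begin{equation}\label{eq:isolated}
\text{for each line $\ell$ and each $x_0$, only $O(1)$ good pairs contain $\ell$ and have $|x_{ab}-x_0|\leq r$.}
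\end{equation}
The other lines of these pairs have heights within $r$ of $\ell(x_0)$ at $x_0$. By {\sf Reduction 1}, they satisfy the hypotheses of Lemma \ref{lem:fan} with $u=Z^5/2$. We have $16/u^2\leq\Lambda^{-1/300}$. Taking a constant $m$ with $(3/2)^m-1\geq300C_2$, we divide these lines into $O(1)$ parts with gaps at most $\sigma/\Lambda^{C_2}$. If a part contained distinct lines $\ell'$ and $e$, then $e$ would show that the pair formed by $\ell$ and $\ell'$ is crowded. This proves \eqref{eq:isolated}.

Now count the triples $(a,b,f)$ in which $(a,b)$ is good and $f$ is an $I$-flat line meeting the $I$-square of radius $1/\gamma(a,b)$ about $a\cap b$. By Lemma \ref{lem:square} and \eqref{eq:weight}, their number is $\gtrsim\sigma\cdot\#U\cdot\log Z$. In each triple, $f$ passes within height $4Z^2/\sigma$ of $a\cap b$. There are two cases.
\begin{itemize}
\item Suppose that $\gamma(a,f)\geq\sigma/(2Z^2)$. Then $|x_{af}-x_{ab}|\leq r$. By \eqref{eq:isolated}, the lines $a$ and $f$ leave $O(1)$ choices for $b$. This gives $O(\sigma\cdot\#U)$ triples.
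\item Otherwise $\gamma(b,f)\geq\sigma/(2Z^2)$, so $b$ and $f$ leave $O(1)$ choices for $a$. The slope of $f$ is within $\sigma/Z^2$ of the interval defining $U$. So there are $O(\sigma/Z)=O(\#U)$ choices for $f$ and $O(\sigma)$ for $b$. This again gives $O(\sigma\cdot\#U)$ triples.
\end{itemize}
We conclude that $\log Z\lesssim1$, which is false for large $\rho$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:planar}}\label{sec:proofs}

Put $M=Z^9$, $L=M^6$, and $N=M^{16}$. These are powers of two, and $NZ=Z^{145}\leq\Lambda^{1/2}$. The \emph{density} of an interval $I$ is $\#S_I$ divided by its length. All intervals in this section are half-open.

\begin{lemma}\label{lem:increment}
There is an interval $I_*\subseteq[-3\rho,3\rho)$ of length at least $\rho^{2/3}$, each of whose $NZ$ equal subintervals has density at least $d$.
\end{lemma}

\begin{proof}
Start with $[-3\rho,3\rho)$, which has density at least $2d$ by \eqref{eq:dense}. If one of the $NZ$ subintervals has less than half the current density, then another has at least $1+1/(2NZ)$ times the current density, and we pass to it. An interval of length at least $1$ has density at most $2$. Since $NZ\log(NZ)=o(\Lambda)$, the length stays above $\rho^{2/3}$ for any $O(NZ)$ steps. The process therefore stops within $O(NZ)$ steps, at a suitable interval.
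\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Divide $I_*$ into consecutive intervals $I_1,\dots,I_N$ of equal length $g\geq\rho^{1/2}$. For each dyadic subinterval $I$ of $I_*$ of length at least $g$, Proposition \ref{prop:bundles} provides an $I$-bundle $F_I$ with at least $2\delta|I|$ lines. Choose a line $a_I\in F_I$.

Suppose that $I,I'$ are two of these intervals, and are either parent and child or adjacent of equal length. Then $W=I\cup I'$ is filled. Both $F_I$ and $F_{I'}$ are $W$-bundles: when the length doubles from $\sigma$ to $2\sigma$, the change of shear raises the vertical bound from $\sigma^{3/2}$ to at most $2\sigma^{3/2}<(2\sigma)^{3/2}$. Both have at least $\delta|W|$ lines. By Proposition \ref{prop:coherence}, the anchors of $a_I$ and $a_{I'}$ are within $W$-distance $O(Z^8)$.

From here on, use $I_1$-coordinates. Write $F_i=F_{I_i}$ and $a_i=a_{I_i}$. Let $x_i$ be the abscissa of the anchor of $a_i$, and let $k_i\in[i-1,i)$ be its $I_1$-slope. We have
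\begin{align}
|x_i-x_j|&\leq M\sqrt{|i-j|},\label{eq:holder}\\
|a_{i+1}(x_i)-a_i(x_i)|&\leq M.\label{eq:step}
\end{align}
Inequality \eqref{eq:step} comes from $W=I_i\cup I_{i+1}$. For \eqref{eq:holder}, let $2^s$ be the least power of two that is at least $|i-j|$. The ancestors of $I_i$ and $I_j$ of length $2^sg$ are equal or adjacent. Summing a geometric series along the two chains of ancestors gives $|x_i-x_j|\lesssim Z^82^{s/2}$. In both cases the extra factor of $Z$ in $M$ absorbs the constant.

For $i+L\leq j\leq N$, put
\[
h(i,j):=a_j(x_i)-a_i(x_i).
\]
Its sign records whether $a_j$ passes above or below the anchor of $a_i$.

\medskip\noindent{\sf Step 1.} The number $h(i,j)$ is never very small.

Let $1/M\leq Y\leq M^2$, and suppose that $|h(i,j)|\leq Y(j-i)$. For $f\in F_j$, inequalities \eqref{eq:bundle} and \eqref{eq:holder} give $|f(x_i)-a_j(x_i)|\leq2M\sqrt{j-i}$. The $I_1$-slopes of $f$ and $a_i$ differ by at least $(j-i)/2$. So $f$ meets $a_i$ within horizontal distance $2Y+4M/\sqrt L\leq3Y$ of its anchor. By \eqref{eq:hole}, only $O(gY^2+1)$ lines do this. The sets $F_j$ are disjoint and have at least $2\delta g$ lines each. For a given $i$, there are thus $O(Y^2+1/g)$ such indices $j$.

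Taking $Y=1/M$ shows that
\begin{equation}\label{eq:notsmall}
|h(i,j)|>(j-i)/M\qquad\text{whenever }j\geq i+L.
\end{equation}
Taking $Y=M^2$, and recalling that $L=M^6$, shows that for each $i\leq N-2L$ there is a $j$ with
\begin{equation}\label{eq:large}
i+L<j\leq i+2L\qquad\text{and}\qquad|h(i,j)|>M^2(j-i).
\end{equation}

\medskip\noindent{\sf Step 2.} All $h(i,j)$ with $i\leq N-2L$ have the same sign $\varepsilon$.

By \eqref{eq:holder} and \eqref{eq:step},
\[
|h(i,j+1)-h(i,j)|\leq M+2M\sqrt{j-i}\leq3(j-i)/M^2.
\]
With \eqref{eq:notsmall}, this shows that the sign of $h(i,j)$ depends only on $i$. Next,
\[
h(i+1,j)-h(i,j)=(k_j-k_{i+1})(x_{i+1}-x_i)-\bigl(a_{i+1}(x_i)-a_i(x_i)\bigr)
\]
has absolute value at most $2M(j-i)$. Choosing $j$ as in \eqref{eq:large} shows that the signs for $i$ and $i+1$ agree.

\medskip\noindent{\sf Step 3.} The anchors drift too far.

Let $i\leq N-2L$ and choose $j$ as in \eqref{eq:large}. Telescoping and \eqref{eq:step} give
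\[
h(i,j)=\sum_{l=i}^{j-1}(k_{l+1}-k_l)(x_i-x_l)+E,\qquad|E|\leq M(j-i).
\]
The coefficients $k_{l+1}-k_l$ are positive and have sum at most $2(j-i)$. Since $\varepsilon h(i,j)>M^2(j-i)$, some $l$ with $i<l<i+2L$ satisfies
\[
\varepsilon(x_i-x_l)\geq(M^2-M)/2\geq1.
\]
Starting from $i=1$, we can make this move at least $N/(2L)-1$ times. By \eqref{eq:holder},
\[
M^{10}/2-1=N/(2L)-1\leq M\sqrt N=M^9,
\]
which is false for large $\rho$. So no arrangement satisfies (H1)--(H5) with $T=\rho^4$.
\end{proof}

It remains to return to the sphere.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be given by Theorem \ref{thm:planar} for the parameter $2R$. Suppose that $q(\A)\leq R$ and that $n$ is large. Let $\alpha$ be the smallest chamber area, and let $\eta$ be the smallest angle between two circles of $\A$. The normals of the circles are $n$ points of the compact projective plane, so $\eta\to0$ uniformly as $n\to\infty$.

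Choose two circles at angle $\eta$. They bound a lune of area $2\eta$. At least $n-R$ circles avoid its vertices and hence cross it, so it contains more than $n-R$ chambers. Thus
\[
\kappa:=\eta/2\quad\text{and}\quad\lambda:=\sqrt{\alpha/\kappa}\quad\text{satisfy}\quad\lambda^2\leq\frac4{n-R}.
\]

Project centrally onto the tangent plane at a vertex of the lune. Choose orthonormal coordinates $(u,v)$ in which the two circles become $v=0$ and $v=u\tan\eta$. Then put $u=\lambda x$ and $v=\lambda\kappa y$. The circles, except possibly one at infinity, become an arrangement of lines in the $(x,y)$-plane. Condition (H3) holds, and so does (H5), since $(\tan\eta)/\kappa\leq3$ for small $\eta$.

The spherical area element is
\[
\alpha\,(1+u^2+v^2)^{-3/2}\,dx\,dy.
\]
For large $n$, the factor $(1+u^2+v^2)^{-3/2}$ lies between $1/2$ and $1$ on $\Omega$. Every planar chamber comes from part of a spherical chamber, and a bounded one comes from a whole spherical chamber. This gives (H1), and (H2) with $2R$ in place of $R$.

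Finally, the line $y=kx+c$ comes from the plane with normal vector $(\kappa k,-1,\lambda\kappa c)$. The angle between two such vectors is at most their distance, because radial projection to the sphere does not increase lengths outside the open unit ball. If the line meets $\Omega$ and $|k|\leq T$, then $|c|\leq T+T^2$. For two such lines, the minimality of $\eta$ gives
\[
2\kappa\leq\kappa|k-k'|+2\lambda\kappa(T+T^2).
\]
So $|k-k'|\geq1$ for large $n$. This is (H4), and we have contradicted Theorem \ref{thm:planar}.
\end{proof}

The bound on the number of circles through a point cannot be dropped.

\begin{example}
Take $n$ great circles through the poles, spaced at equal angles. Their $2n$ chambers are congruent lunes, so $q(\A)=1$.
\end{example}

Our argument gives a very large $n_0$, which we have not tried to optimize. It also uses the upper bound on chamber areas in an essential way, through Lemma \ref{lem:square}. So it does not answer the following stronger question about the smallest chamber alone, for which we refer to \cite{Bh} for recent bounds.

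\begin{question}
Must every simple arrangement of $n$ great circles have a chamber of area $o(n^{-2})$?
\end{question}

\end{document}
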